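\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title[The Factorization Theorem for Harmonic Maps]{A Short Proof of the Factorization Theorem for Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagman proved that if a harmonic map from a Riemann surface is preserved by a conformal diffeomorphism between two open sets, and its image does not lie in a geodesic, then it factors through a Riemann or Klein surface on which the two sets are identified. We give a short proof. The quotient is formed only on the complement of a discrete set, and Picard's theorem extends the projection over the missing points. The argument includes minimal maps, without using the theory of branched immersions, and the anti-holomorphic case follows by doubling.
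\end{abstract}
\maketitle

\section{Introduction}
Consider a connected Riemann surface $\Sigma$ carrying a $C^2$ conformal metric $\mu$, and a smooth manifold $M$ of dimension $n\geq 2$ carrying a $C^2$ Riemannian metric $\nu$. Neither has boundary, and neither need be compact or complete. As in \cite{Sa}, we call a harmonic map $f:(\Sigma,\mu)\to(M,\nu)$ \emph{admissible} when no geodesic contains $f(\Sigma)$. The purpose of this paper is to give a simple proof of the following theorem of Sagman.

\begin{thm}[Theorem 1.1 in \cite{Sa}]\label{main}
Let $f:(\Sigma,\mu)\to(M,\nu)$ be harmonic and admissible. Let $h:\Omega_1\to\Omega_2$ be a conformal diffeomorphism of non-empty open subsets of $\Sigma$ with $f\circ h=f$ on $\Omega_1$.
\begin{enumerate}[label=(\roman*)]
\item For holomorphic $h$, there exist a Riemann surface $\Sigma_0$ with a conformal metric $\mu_0$, a holomorphic surjection $\pi:\Sigma\to\Sigma_0$, and a harmonic map $f_0:(\Sigma_0,\mu_0)\to(M,\nu)$ satisfying
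$$f=f_0\circ\pi\ \text{ on }\Sigma,\qquad \pi\circ h=\pi\ \text{ on }\Omega_1.$$
In particular, $\pi(\Omega_1)=\pi(\Omega_2)$.
\item For anti-holomorphic $h$, the same holds with a Klein surface $\Sigma_0$ and a dianalytic map $\pi$.
\end{enumerate}
\end{thm}

For minimal maps, that is, weakly conformal harmonic maps, part (i) goes back to the theory of branched immersions of Gulliver-Osserman-Royden \cite{GOR}. There is a counterpart for pseudoholomorphic curves \cite[Proposition 2.5.1]{MS}, and Jost and Yau obtained a version for K\"ahler targets \cite{JY}. Such results are used to produce somewhere injective maps for transversality arguments. See \cite{Mo} for minimal surfaces and \cite{Sa2} for harmonic maps.

\subsection{The original proof}
The only earlier proof of the full statement that we know is the one in \cite{Sa}. Like \cite{GOR}, it obtains $\Sigma_0$ by identifying points that are related by a local symmetry of $f$. For non-minimal maps, Sagman's key observation is that the symmetries preserve the Hopf differential $\Phi$ and can be continued in its natural coordinates.

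Much of the work there concerns the zeros of $\Phi$. The relation has a separate definition at these points. Transitivity and the Hausdorff property are proved by repeated continuation along paths, together with Cheng's description of nodal sets, and the charts come from a study of ramification. Minimal maps are handled through \cite{GOR}, and the anti-holomorphic case needs further arguments for both kinds of map.

\subsection{Punctures vs.\ branch points}
We keep the quotient construction of \cite{GOR} and the natural coordinates of \cite{Sa}, but we never define a relation at the exceptional points. There are three steps.
\begin{enumerate}
\item Delete the zeros of $\Phi$, or the zeros of $df$ if $f$ is minimal. One passage to the limit (Proposition \ref{limit}) shows that the quotient of what remains is a Riemann surface.
\item Since $f$ is continuous at a deleted point, the projection omits three values near that point. By Picard's theorem it extends, once the punctures of the quotient are filled in.
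\item An anti-holomorphic symmetry of $\Sigma$ is a holomorphic symmetry of $\Sigma\sqcup\overline{\Sigma}$, to which the first two steps apply.
\end{enumerate}

The idea of building a punctured quotient first is familiar from closed pseudoholomorphic curves (\cite[Section 2.5]{MS}, \cite[Section 2.14]{We}), where one uses compactness and the local structure of the curve to fill the punctures. Doubling is the standard device for Klein surfaces \cite{AG}. Our contribution is the limiting argument in (1), and the observation that Picard's theorem and doubling replace the rest of the original proof.

The results in Section 2 are all classical. We prove them from the Hartman-Wintner theorem, interior regularity for the Laplacian, and basic facts on hyperbolic surfaces, partly so that the reader can see that a $C^2$ target metric suffices. The proof of Theorem \ref{main} itself is in Sections 3 and 4. No result of \cite{Sa} or \cite{GOR} is used.

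\section{Harmonic Maps and Punctured Surfaces}
\subsection{Harmonic maps}
In a holomorphic coordinate $z=x+iy$ on $\Sigma$ and a chart on $M$, a $C^2$ map $f$ is harmonic when
\begin{equation}\label{hm}
f_{z\bar z}+\Gamma(f)(f_z,f_{\bar z})=0,
\end{equation}
where $\Gamma$ denotes the Christoffel symbols of $\nu$, which are $C^1$. The equation does not involve $\mu$, and it is preserved by holomorphic and anti-holomorphic changes of variable. Thus any conformal metric can serve as $\mu_0$ in Theorem \ref{main}.

By (\ref{hm}), the Hopf differential $\Phi=\langle f_z,f_z\rangle\,dz^2$ is holomorphic. Here $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of $\nu$. The map $f$ is minimal exactly when $\Phi\equiv0$, and it is then a conformal immersion wherever $df\neq0$. Near a point where $\Phi\neq0$ there is a \emph{natural coordinate}, in which $\Phi=dz^2$. We set
$$\Z=\begin{cases}\{p:\Phi(p)=0\}&\text{if $f$ is not minimal,}\\ \{p:df_p=0\}&\text{if $f$ is minimal.}\end{cases}$$
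In both cases $\Z$ is closed and $df\neq0$ outside $\Z$.

\subsection{Unique continuation}
We quote the following from \cite{HW}. For the vector-valued form, see \cite[Section 2.6]{Jo}.

\begin{thm}[Hartman-Wintner]\label{HW}
Let $U\subset\mathbb{C}$ be open and connected, and let $w\in C^2(U,\R^k)$ satisfy $|\Delta w|\leq C(|w|+|\nabla w|)$ with $C$ locally bounded. If $w(z_0)=0$ and $w\not\equiv0$, then
$$w_z=a(z-z_0)^{m-1}+o(|z-z_0|^{m-1})$$
for some integer $m\geq1$ and some $a\in\mathbb{C}^k\setminus\{0\}$. In particular, if $w$ vanishes on a non-empty open set, then $w\equiv0$.
\end{thm}

Since $\Gamma$ is locally Lipschitz, the difference of two solutions of (\ref{hm}) in a chart satisfies this inequality. This gives \emph{unique continuation}: two harmonic maps from a connected surface that agree on a non-empty open set are equal. An admissible map $f$ is therefore non-constant on every open set. Taking $w=f-f(p)$ shows that the zeros of $df$ are isolated, so $\Z$ is discrete.

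We need two more standard consequences. The first is a special case of a theorem of Sampson \cite[Theorem 3]{S}.

\begin{lem}\label{rank}
If $f$ is not minimal and $df$ has rank less than $2$ on a non-empty open set, then $f$ is not admissible.
\end{lem}
\begin{proof}
In a natural coordinate, $\langle f_x,f_y\rangle=0$ and $|f_x|^2=|f_y|^2+4$, so the rank drops exactly where $f_y=0$. Suppose $f_y=0$ on an open subset of a natural coordinate disk $D$. For small real $t$ we have $f(z+it)=f(z)$ on an open set, hence on $D\cap(D-it)$, and so $f_y=0$ on $D$. As $\Sigma\setminus\Z$ is connected, this holds on every natural coordinate disk. By (\ref{hm}), on each such disk $f$ is a geodesic of speed $2$ in the variable $x$. Overlapping disks give overlapping arcs, so one maximal geodesic contains $f(\Sigma\setminus\Z)$. It also contains $f(\Z)$, because every zero of $\Phi$ is reached in finite time by a horizontal trajectory, and a geodesic that converges in finite time extends past its limit.
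\end{proof}

The second is unique continuation for minimal graphs (compare \cite[Lemma 2.10]{GOR}).

\begin{lem}\label{graph}
Suppose that, in a chart on $M$, the graphs of two $C^2$ maps $\phi,\psi:D\to\R^{n-2}$ over a disk $D\subset\R^2$ are parametrized by conformal harmonic embeddings of plane domains. If $\phi=\psi$ on a non-empty open set, then $\phi=\psi$ on $D$.
\end{lem}
\begin{proof}
Put $P(\xi)=(\xi,\phi(\xi))$, let $(A^{ij})$ be the inverse of the metric $P^*\nu$, and write $A^{ij}\Gamma(P)(P_i,P_j)=(T',T'')\in\R^2\times\R^{n-2}$. The graph has zero mean curvature, which means that $(T',A^{ij}\phi_{ij}+T'')$ is tangent to it. That is,
$$A^{ij}\phi_{ij}=d\phi(T')-T''.$$
The $A^{ij}$ and the right-hand side are $C^1$ functions of $(\xi,\phi,d\phi)$, and $\psi$ solves the same system. Subtracting, we find that $w=\phi-\psi$ satisfies $|A^{ij}w_{ij}|\leq C(|w|+|\nabla w|)$ locally. In the conformal parameter of the first graph, $A^{ij}\partial_i\partial_j$ is a positive multiple of $\Delta$ plus first order terms, all with continuous coefficients. Now apply Theorem \ref{HW}.
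\end{proof}

\subsection{Isolated singularities}
Write $\D$ for the unit disk, $\D^*=\D\setminus\{0\}$, and $\HH$ for the upper half plane.

\begin{lem}\label{descend}
Let $u:\D\to M$ be a non-constant harmonic map such that $u(z)=v(z^d)$ on $\D^*$, for some $v:\D^*\to M$ and some integer $d\geq1$. Then setting $v(0)=u(0)$ makes $v$ harmonic on $\D$.
\end{lem}
\begin{proof}
The map $v$ is continuous on $\D$ and harmonic on $\D^*$. In a chart centered at $u(0)$, Theorem \ref{HW} gives $u_z=az^{m-1}+o(|z|^{m-1})$ with $a\neq0$. Invariance of $u$ under $z\mapsto e^{2\pi i/d}z$ forces $d$ to divide $m$. Hence $v_\zeta(z^d)=d^{-1}z^{1-d}u_z(z)$ is bounded near $0$. As $\nabla v$ is bounded, cutting off test functions in a disk of radius $\epsilon$ costs $O(\epsilon)$, so $v$ solves (\ref{hm}) weakly across $0$. Thus $\Delta v$ is bounded near $0$ and $v\in C^{1,\alpha}$. Then $\Delta v\in C^{0,\alpha}$ by (\ref{hm}), and $v$ is a $C^{2}$ solution.
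\end{proof}

A \emph{puncture} of a Riemann surface $X$ is an end that has a neighbourhood biholomorphic to $\D^*$, with the end at $0$. Adding one point at each puncture gives a Riemann surface $\widehat X\supset X$. It is Hausdorff because distinct ends have disjoint neighbourhoods. By Riemann's removable singularity theorem, its complex structure is well defined, and every holomorphic or anti-holomorphic automorphism of $X$ extends to $\widehat X$.

The next statement is the big Picard theorem for Riemann surfaces, which goes back to Ohtsuka \cite{Oh}; see also \cite{Hu} and \cite{Ro}. We recall the usual covering space proof.

\begin{thm}\label{picard}
Let $X$ be a connected Riemann surface. A holomorphic map $\varphi:\D^*\to X$ that omits three points extends to a holomorphic map $\D\to\widehat X$.
\end{thm}
\begin{proof}
Deleting the three points does not change $\widehat X$, so by uniformization we may assume $X=\HH/G$ with $G$ a Fuchsian group acting freely. Let $\gamma\in G$ generate the image of the fundamental group of $\D^*$. Then $\varphi$ lifts to $\tilde\varphi:\D^*\to\HH/\langle\gamma\rangle$. The hyperbolic lengths of the circles $|z|=r$ in $\D^*$ tend to zero with $r$, and by the Schwarz-Pick lemma so do the lengths of their images. Hence $\gamma$ is trivial or parabolic, and $\HH/\langle\gamma\rangle$ is $\D$ or $\D^*$ respectively. Either way $\tilde\varphi$ is a bounded holomorphic function, and it extends to a map $\D\to\D$.

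It remains to see that in the parabolic case the covering $\D^*\to X$ extends to $\D\to\widehat X$. Conjugate $G$ so that the stabilizer of the fixed point of $\gamma$ is generated by $w\mapsto w+1$. The cusp $\{\operatorname{Im}w>1\}/\mathbb{Z}$ then embeds in $X$ as a neighbourhood of a puncture (Shimizu's lemma; see \cite{Sh} and \cite[Section IV.9]{FK}). In the coordinate $e^{2\pi iw}$ at this puncture, the covering is a power map, so it extends.
\end{proof}

\section{Holomorphic Factorization}
From now on $f$ is admissible. Let $\overline\Sigma$ be $\Sigma$ with the conjugate complex structure. In this section $S$ denotes either $\Sigma$ or $\Sigma\sqcup\overline\Sigma$, and Riemann surfaces may be disconnected. We regard $f$ as a harmonic map on $S$. Its Hopf differential on $\overline\Sigma$ is $\overline\Phi$, so $f$ is minimal on all components of $S$ or on none. Define $\Z\subset S$ as before, and put $S^*=S\setminus\Z$.

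\subsection{The equivalence relation}
\begin{defn}
A \emph{symmetry} is a biholomorphism $g$ between open subsets of $S$ with $f\circ g=f$. For $p,q\in S^*$, we write $p\sim q$ if some symmetry sends $p$ to $q$.
\end{defn}
Symmetries can be restricted, inverted and composed, so $\sim$ is an equivalence relation. Let $X=S^*/\!\sim$ have the quotient topology, and let $\rho:S^*\to X$ be the projection. There is a unique continuous map $F:X\to M$ with $f=F\circ\rho$ on $S^*$.

\subsection{The Hausdorff condition}
\begin{prop}\label{limit}
Suppose $p_j\sim q_j$, with $p_j\to p\in S^*$ and $q_j\to q\in S^*$. Then
\begin{enumerate}[label=(\roman*)]
\item $p\sim q$, and
\item if $p=q$, then $p_j=q_j$ for all large $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g_j$ be a symmetry sending $p_j$ to $q_j$.

\emph{Suppose $f$ is not minimal.} In natural coordinates centered at $p$ and $q$, write $f$ as $u,v:\{|z|<2r\}\to M$ respectively. Since $g_j^*\Phi=\Phi$, we have $(g_j')^2=1$. After passing to a subsequence, $g_j(z)=\epsilon z+c_j$ near $p_j$, with a fixed sign $\epsilon$ and $c_j=q_j-\epsilon p_j\to0$. For large $j$, unique continuation gives
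\begin{equation}\label{translate}
u(z)=v(\epsilon z+c_j)\qquad\text{for all }|z|<r.
\end{equation}
In the limit $u(z)=v(\epsilon z)$, which proves (i).

If (ii) fails, run the same argument along a subsequence with $p_j\neq q_j$, using a single coordinate at $p=q$, so that $u=v$. From $u(z)=u(\epsilon z)$ and $du_0\neq0$ we get $\epsilon=1$, and so $c_j\neq0$. We may assume $c_j/|c_j|$ converges to a unit vector $c$. By (\ref{translate}),
$$du_z(c)=\lim_{j\to\infty}\frac{u(z+c_j)-u(z)}{|c_j|}=0\qquad\text{for all }|z|<r.$$
By Lemma \ref{rank}, this contradicts admissibility.

\emph{Suppose $f$ is minimal.} Then $f$ is an immersion on $S^*$, hence locally injective, and (ii) follows. The images of $p_j$ and $q_j$ and the tangent planes there coincide, so the same is true for $p$ and $q$. Thus, in a suitable chart on $M$, the map $f$ embeds small neighbourhoods $U$ of $p$ and $V$ of $q$ as graphs over the same disk. For large $j$, the symmetry $g_j$ shows that the graphs agree over an open set, so they are equal by Lemma \ref{graph}. The diffeomorphism $(f|_V)^{-1}\circ f|_U$ is conformal because $f$ is. It agrees with $g_j$ near $p_j$ and $U$ is connected, so it is holomorphic. It is therefore a symmetry, and it sends $p$ to $q$.
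\end{proof}

\subsection{Constructing the Riemann surface}
\begin{prop}\label{surface}
$X$ has a Riemann surface structure for which $\rho$ is a local biholomorphism and $F$ is harmonic.
\end{prop}
\begin{proof}
Symmetries are open maps, so the saturation of an open subset of $S^*$ is open, and $\rho$ is an open map. By Proposition \ref{limit}(i) the relation is closed in $S^*\times S^*$, and hence $X$ is Hausdorff. By Proposition \ref{limit}(ii), $\rho$ is locally injective, so it is a local homeomorphism. Use its local inverses as charts. If $s_1,s_2$ are local inverses near $x\in X$, choose a symmetry $g$ with $g(s_1(x))=s_2(x)$. Local injectivity of $\rho$ gives $s_2=g\circ s_1$ near $x$, so the transition maps are holomorphic. Finally, $F=f\circ s_1$ is harmonic near $x$.
\end{proof}

We now restore the points of $\Z$.

\begin{prop}\label{extend}
The projection extends to a holomorphic map $\rho:S\to\widehat X$, whose image $Y$ is open. The map $F$ extends to a harmonic map $Y\to M$ with $f=F\circ\rho$ on $S$. Every symmetry $g$ satisfies $\rho\circ g=\rho$ on its whole domain.
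\end{prop}
\begin{proof}
Let $p\in\Z$. A small punctured disk about $p$ is mapped by $\rho$ into one component of $X$. Since $F$ is non-constant on this component, we can choose three points $x_1,x_2,x_3$ in it with $F(x_i)\neq f(p)$. By continuity, $f$ omits the values $F(x_i)$ near $p$. As $f=F\circ\rho$, the map $\rho$ omits $x_1,x_2,x_3$ on a smaller punctured disk, and it extends over $p$ by Theorem \ref{picard}. The extended map is nowhere locally constant, so $Y$ is open.

A point of $Y\setminus X$ has the form $\rho(p)$ with $p\in\Z$. In suitable coordinates centered at $p$ and $\rho(p)$, we have $\rho(z)=z^d$, and $f(z)=F(z^d)$ for $z\neq0$. By Lemma \ref{descend}, $F$ extends harmonically over $\rho(p)$. The extension is continuous, so it does not depend on the choice of $p$.

The identities $f=F\circ\rho$ and $\rho\circ g=\rho$ hold off the discrete sets $\Z$ and $\Z\cup g^{-1}(\Z)$ respectively, and hence everywhere by continuity.
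\end{proof}

Taking $S=\Sigma$ and $(\Sigma_0,\pi,f_0)=(Y,\rho,F)$ proves Theorem \ref{main}(i).

\section{Klein Surfaces}
\subsection{Preparations}
Our conventions are those of \cite{AG} and \cite[Section 4.1]{Sa}. If $\iota$ is an anti-holomorphic involution of a connected Riemann surface $Y$, then $Y/\iota$ is a Klein surface with analytic double $Y$. The projection $\kappa:Y\to Y/\iota$ is dianalytic, in the sense that it is a morphism of Klein surfaces. It folds along the fixed set of $\iota$, which becomes the boundary. A map from $Y/\iota$ is called harmonic when its lift to $Y$ is harmonic.

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}(ii)]
Apply Section 3 to $S=\Sigma\sqcup\overline\Sigma$. Let $\sigma:S\to S$ be the anti-holomorphic involution that exchanges the two copies of each point. It preserves $f$ and $\Z$, and it conjugates symmetries to symmetries. So it descends to an anti-holomorphic involution $\iota$ of $X$, which extends to $\widehat X$. By continuity, $\iota\circ\rho=\rho\circ\sigma$ on $S$. Hence $\iota$ preserves $Y$, exchanges $\rho(\Sigma)$ with $\rho(\overline\Sigma)$, and satisfies $F\circ\iota=F$.

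Since $h$ is anti-holomorphic, $\sigma\circ h$ is a symmetry, and Proposition \ref{extend} gives
\begin{equation}\label{flip}
\iota\circ\rho\circ h=\rho\circ\sigma\circ h=\rho\qquad\text{on }\Omega_1.
\end{equation}
In particular, the connected sets $\rho(\Sigma)$ and $\rho(\overline\Sigma)$ meet, so their union $Y$ is connected. Put $\Sigma_0=Y/\iota$ and $\pi=\kappa\circ\rho|_\Sigma$, and define $f_0$ by $f_0\circ\kappa=F$. Then $\pi$ is dianalytic and surjective, $f_0$ is harmonic, and $f=f_0\circ\pi$. Applying $\kappa$ to (\ref{flip}) gives $\pi\circ h=\pi$.
\end{proof}

\begin{remark}
In \cite[Section 4.2]{Sa}, the involution is sought on the holomorphic quotient of $\Sigma$ alone. For non-compact $\Sigma$ that surface can be too small. Take $f(x+iy)=(x,x^2-y^2)\in\R^2$ on $\Sigma=\{|z-i|<2\}$, with $h(z)=\bar z$ near $0$. Then $f(z)=f(z')$ only if $z'\in\{z,\bar z\}$. So the holomorphic quotient is $\Sigma$, and no anti-holomorphic involution of $\Sigma$ preserves $f$. The surface $Y$ above is the union of $\Sigma$ and its reflection in the real axis.
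\end{remark}

\end{document}
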